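\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\def\G{{\cal G}}
\def\hG{{\widehat{\cal G}}}
\def\L{{\cal L}}
\def\A{{\cal A}}
\def\tA{{\widetilde{\cal A}}}
\def\tX{{\widetilde X}}
\def\B{{\cal B}}
\def\cS{{\cal S}}
\def\cO{{\cal O}}
\def\N{{\cal N}}
\def\J{{\cal J}}
\def\E{{\cal E}}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\bP{{\mathbb P}}
\def\ad{{\mathrm{ad}\,}}
\def\Ad{{\mathrm{Ad}}}
\def\Res{\mathop{\mathrm{Res}}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\em #2}\medskip}

\begin{document}

\begin{center}
{\large\bf On the classification of dynamical $r$-matrices with spectral parameters\\
and their origin in algebraic curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a simple Lie algebra, we classify the local solutions of the classical dynamical
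Yang-Baxter equation that are nondegenerate and have a pole at coinciding spectral
parameters. The equation is taken in a form that contains both the equation of Etingof
and Varchenko, over an arbitrary base, and Felder's equation for the Hitchin systems.
Up to gauge equivalence and Dirac reduction, the solutions correspond bijectively to
pointed projective curves carrying a sheaf of Lie algebras. Every solution is equivalent
to an explicit algebraic one. The number of dynamical variables gives a sharp bound on
the genus, attained precisely by the solutions that come from principal bundles. For the
equation of Etingof and Varchenko we obtain the elliptic-trigonometric-rational trichotomy
over every base, Abelian or not.
\end{abstract}

\section{Introduction}

The Poisson brackets of a Lax matrix are described by an $r$-matrix \cite{BV}. For systems
of Calogero-Moser and Hitchin type, this $r$-matrix depends on some of the phase space
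variables as well as on the spectral parameters. We ask what all such $r$-matrices are.

Let $\G$ be a complex simple Lie algebra and $\L\subset\G$ any subalgebra, with
$[L_a,L_b]=f_{ab}^{\ \ c}L_c$ in a basis. Let $\lambda_a$ be the corresponding coordinates on
$\L^*$, put $\partial_a=\partial/\partial\lambda_a$, and sum over repeated indices. The best known form
of the classical dynamical Yang-Baxter equation (CDYBE) \cite{Feld,EV} is
\begin{equation}
[r_{12},r_{13}]+L_a^1\,\partial_a r_{23}+\hbox{cycl. perm.}=0 .
\label{1.1}\end{equation}
Here $r(\lambda;x,y)\in\G\otimes\G$, each tensor factor carries its own spectral parameter, and
\begin{equation}
r_{21}(\lambda;y,x)=-r_{12}(\lambda;x,y),\qquad
[L_a^1+L_a^2,r]=f_{ba}^{\ \ c}\lambda_c\,\partial_b r .
\label{1.2}\end{equation}
For $\L=0$, Belavin and Drinfeld \cite{BD} proved that the nondegenerate solutions are elliptic,
trigonometric or rational. Etingof and Varchenko \cite{EV} classified the solutions that depend
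on $x-y$ and have a Casimir pole when $\L$ is a Cartan subalgebra. Other bases were studied
without spectral parameter in \cite{Sch,ES}. Feh\'er, G\'abor and Pusztai \cite{FGP} showed that
Dirac reduction acts on the solutions, and they found elliptic solutions over non-Abelian
bases. In another direction, Felder \cite{Feld2} gave up the antisymmetry and replaced the
$L_a$ by functions. His equation has solutions attached to principal bundles on Riemann
surfaces of higher genus (see also \cite{Ab2,AN}). We know of no published classification
for Felder's equation, or for (\ref{1.1}) with spectral parameters and a general base.

We classify the solutions of a single system that contains both equations. It involves $m$
dynamical variables and $n$ infinitesimal symmetries. Felder's equation is the case $n=0$,
and (\ref{1.1}) has $m=n=\dim\L$. The results are the following.
\begin{itemize}
\item Every solution determines a projective curve $X$ and a sheaf of Lie algebras $\A$
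on it. Together with a base point and the number $m$, these form a complete invariant of the
solution, and all possible values of the invariant occur (Theorem 1).
\item The geometric genus $\gamma$ of $X$ satisfies $(\gamma-1)\dim\G\leq m-n$. Equality
characterizes the solutions that come from principal bundles on smooth curves (Theorem 2).
\item For (\ref{1.1}), with any $\L$, the differential $dx$ extends to a differential on the curve
without zeros. Hence the trichotomy of Belavin and Drinfeld persists (Theorem 3).
\end{itemize}
No periodicity, algebraicity or dependence on $x-y$ is assumed. Nondegeneracy also
forces the form of the pole (Proposition 1).

The closest earlier result is due to Abedin \cite{Ab1}. Building on \cite{Cher,Ost,BG}, he showed that
{\em non-dynamical} solutions come from curves, which then have genus at most one. The
algebraic step of our proof, Proposition 2, is taken from \cite{Ost,Ab1}, and we include its short
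proof. The use of Lie algebroids and isotropy subalgebras goes back to \cite{LX,Lu}, and in higher
genus to \cite{AN}. What we add is the converse of Felder's construction in all genera: the
curve is recovered from an arbitrary solution, and the whole dependence on the dynamical
variables is recovered from the curve and the sheaf.

Section 2 introduces the equations and interprets them geometrically. In Section 3 we state
Theorem 1 and attach a curve to a solution. Section 4 completes the proof by constructing
the solutions and proving their uniqueness. Section 5 deals with Dirac reduction and with
Theorems 2 and 3, and the last section discusses what remains open.

\section{Geometric interpretation of the equations}

Let $\la\ ,\ \ra$ be the Killing form of $\G$ and $\Omega\in\G\otimes\G$ the Casimir tensor. Let $M$ be a
complex manifold with coordinates $\lambda_1,\ldots,\lambda_m$ and a distinguished point $o$. We work
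with germs at $o$ and at the origin of the spectral parameters $x,y,z$. Denote by $\bF$ the
field of meromorphic germs in $x$, put $\hG=\G\otimes\bF$, and let $\G_+\subset\hG$ consist of the
holomorphic germs. The principal part of $\varphi\in\hG$ is written $\varphi_-$.

We consider operators $v+a$, where $v$ is a vector field on $M$ and $a(\lambda;x)$ is $\G$-valued.
Their bracket is
\begin{equation}
[v+a,v'+a']=[v,v']+v(a')-v'(a)+[a,a'] .
\label{2.1}\end{equation}
By a {\em dynamical $r$-matrix} we mean an expression
\begin{equation}
R(y)=\omega_a(\lambda;y)\,\partial_a+r(\lambda;x,y),\qquad r=\frac{\Omega}{x-y}+\hbox{holomorphic},
\label{2.2}\end{equation}
together with $n\geq0$ holomorphic operators $K_s=v_s+k_s(\lambda;x)$, linearly independent at $o$,
subject to the conditions below. The $\omega_a$ are holomorphic and lie in the second tensor
factor, so $R$ is an operator with values in $\G$. Write $R_2$ and $R_3$ for $R(y)$ and $R(z)$ with
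this value placed in the second and third factor. We require
\begin{gather}
[R_2,R_3]+[R_2,r_{23}]+[r_{32},R_3]=c^s_{23}\,K_s ,\label{2.3}\\
[K_s,R_2]+[k_s^2,R_2]=c^t_{s,2}\,K_t,\qquad [K_s,K_t]=c^u_{st}\,K_u ,\label{2.4}
\end{gather}
for some holomorphic coefficients independent of $x$. A bracket of two operators means (\ref{2.1}).
The other brackets are taken in the tensor factor that the two entries share. Finally we
require {\em transitivity}: the vectors $\la\omega_a(o;y),\xi\ra\partial_a$ and $v_s(o)$ span $T_oM$ as $y$
and $\xi\in\G$ vary. This only excludes variables that enter as passive parameters.

For $n=0$, equation (\ref{2.3}) is Felder's system
\begin{gather}
[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{32},r_{13}]+\omega_a^2\,\partial_ar_{13}-\omega_a^3\,\partial_ar_{12}=0,\label{2.5}\\
[\omega_b^2,r_{23}]+[r_{32},\omega_b^3]+\omega_a^2\,\partial_a\omega_b^3-\omega_a^3\,\partial_a\omega_b^2=0 .\label{2.6}
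\end{gather}
It expresses the Jacobi identity of the bracket
\begin{equation}
\{L_1,L_2\}=[r_{12},L_1]-[r_{21},L_2],\qquad \{L,\lambda_a\}=\omega_a,\qquad\{\lambda_a,\lambda_b\}=0
\label{2.7}\end{equation}
for a Lax matrix $L$. To include (\ref{1.1}) and (\ref{1.2}), let $o$ be any point of $\L^*$ and put
\begin{equation}
\omega_a=-L_a,\qquad K_a=f_{ab}^{\ \ c}\lambda_c\,\partial_b+L_a,\qquad
c^a_{23}=-\partial_ar_{23},\qquad c^t_{s,2}=0 .
\label{2.8}\end{equation}
The $\G$-component of (\ref{2.3}) is then (\ref{1.1}). Its vector component and the first equation
of (\ref{2.4}) follow from (\ref{1.2}), and the $K_a$ represent $\L$.

For $\varphi\in\hG$, define $R(\varphi)=\Res_{y=0}\la R(y),\varphi(y)\ra\,dy$, with $|y|<|x|$. Its
$\G$-component $r\varphi$ has principal part $\varphi_-$, and $R(\varphi)=0$ for $\varphi\in\G_+$. Let $\cS$ be
the module spanned by the $R(\varphi)$ and the $K_s$ over the functions on $M$. Its fibres are
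subspaces $\cS_\lambda\subset T_\lambda M\oplus\hG$. The elements of $\cS$ without principal part are the
combinations of the $K_s$.

\stat{Lemma}{Equations (\ref{2.3}) and (\ref{2.4}) hold if and only if $\cS$ is closed under the
bracket (\ref{2.1}).}

The left hand sides of the equations are always holomorphic, since their residues on the
diagonals cancel by the invariance of $\Omega$. Pair the left side of (\ref{2.3}) with
$\varphi(y)\otimes\psi(z)$ for $|y|<|z|<|x|$, and that of the first equation in (\ref{2.4}) with $\varphi(y)$.
The results are
\begin{equation}
[R(\varphi),R(\psi)]-R\bigl([r\varphi,\psi]+[\varphi,r\psi]-[\varphi,\psi]\bigr),\qquad
[K_s,R(\varphi)]-R([k_s,\varphi]).
\label{2.9}\end{equation}
They have no principal part, so they belong to $\cS$ exactly when they are combinations of the
$K_s$. These pairings give all Taylor coefficients in $y$ and $z$, which proves the lemma.

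\medskip
A function $h(\lambda;x)$ with values in $\mathrm{Aut}\,\G$ acts on the operators by conjugation,
\begin{equation}
h\cdot(v+a)=v-v(h)h^{-1}+\Ad_ha .
\label{2.10}\end{equation}
For holomorphic $h$ this is a gauge transformation. It replaces $r$ by
\[
(\Ad_{h(x)}\otimes\Ad_{h(y)})r-(\partial_ah)h^{-1}(x)\otimes\Ad_{h(y)}\omega_a(y).
\]
Two solutions are called {\em equivalent} if their modules $\cS$ are related by a gauge
transformation, a change of coordinates on $(M,o)$, and a $\lambda$-independent change of the
coordinate $x$ fixing $0$. Under the last one, $R(y)$ transforms as a differential in $y$.
The module determines $R$ up to terms $K_s\otimes c^s(\lambda;y)$, and hence uniquely if $n=0$.

The next statement shows that the form of the pole in (\ref{2.2}) is not a real restriction.
Its proof adapts an argument of \cite{BD}.

\stat{Proposition 1}{Consider a meromorphic solution of (\ref{2.3}), (\ref{2.4}) that is transitive,
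with independent $K_s$, at generic points, and suppose that $r$ has a pole of any order along
$x=y$. Assume that it is nondegenerate: for generic $\lambda$ and $y$, no operator $\la R(y),\xi\ra$ with
$0\neq\xi\in\G$ is a linear combination of the $K_s(\lambda)$. Then, near a generic point and in a suitable
spectral parameter, $r$ has the form (\ref{2.2}).}

Let $\rho(\lambda;y)(x-y)^{-l}$ be the leading term of $r$, and regard $\rho$ as an operator on $\G$. Take the
leading term of (\ref{2.3}) at $y=z$, modulo the $K_s$. By nondegeneracy it gives
$[\xi,\rho\xi']=\pm\rho^T[\xi,\xi']$ for all $\xi,\xi'\in\G$. Let $\xi'$ range over a Cartan subalgebra. Taking
$\xi$ in the same subalgebra shows that $\rho$ preserves it. Taking a root vector for $\xi$ shows that
$\alpha\circ\rho$ is proportional to $\alpha$ for each root $\alpha$. So $\rho$ is scalar on every Cartan
subalgebra, and therefore $\rho=u(\lambda;y)\Omega$.

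The terms of degree $-2l$ in the differences of $x,y,z$ in (\ref{2.3}) now give
$(y-z)^l-(x-z)^l=(-1)^l(x-y)^l$, whence $l=1$. The residues of (\ref{2.3}) and (\ref{2.4}) at $x=y$ give
$\omega_a(\lambda;z)\partial_au=0$ and $v_s(u)=0$, so $u$ does not depend on $\lambda$. The equations contain no
derivatives in the spectral parameters, so we may substitute $\int dx/u$ for $x$. This makes $u=1$.

\section{The curve of a dynamical $r$-matrix}

By a {\em datum} we mean a triple $(X,p,\A)$ with the following properties. First, $X$ is a
reduced irreducible projective curve and $p$ is a smooth point. Second, $\A$ is a torsion free
coherent sheaf of $\cO_X$-Lie algebras whose fibre at $p$ is isomorphic to $\G$. Third, as a
normalization, every rational function that locally preserves $\A$ belongs to $\cO_X$. Since $\G$
is rigid, $\A$ has a trivialization near $p$, which can be chosen algebraic on a finite cover of
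$X$ unramified at a point over $p$. We write $h^i=\dim H^i(X,\A)$.

\stat{Theorem 1}{For every $m\geq0$, the equivalence classes of dynamical $r$-matrices with $m$
dynamical variables are in natural bijection with the isomorphism classes of data with
$h^1\leq m$. The number of the $K_s$ is given by
\begin{equation}
n-m=h^0-h^1 .
\label{3.1}\end{equation}
Every class contains a solution whose components are rational functions on
$\bC^m\times X'\times X'$, where $X'$ is a finite cover of $X$.}

In particular, the solutions of Felder's system correspond to the data with $h^0=0$, and they
have $m=h^1$.

We first construct the datum of a solution. Define
\begin{equation}
W=\cS_o\cap\hG ,
\label{3.2}\end{equation}
the space of elements of $\cS_o$ with zero vector part. By transitivity, $\cS$ contains operators
$D_a=\partial_a+\xi_a$. So every element of $W$ extends to an element of $\cS$ with zero vector part,
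and the Lemma shows that $W$ is a Lie subalgebra of $\hG$. There is an exact sequence
\begin{equation}
0\to W\cap\G_+\to\mathrm{span}\{K_s(o)\}\to T_oM\to\hG/(W+\G_+)\to0 .
\label{3.3}\end{equation}
Its last map sends $v$ to the class of any $a$ with $v+a\in\cS_o$. This map is onto because all
principal parts occur in $\cS_o$. Thus $W$ is a {\em lattice}, by which we mean a subalgebra such
that $W\cap\G_+$ and $\hG/(W+\G_+)$ are finite dimensional.

\stat{Proposition 2 \cite{Ost,Ab1}}{The formula $W=H^0(X\setminus p,\A)$ gives a bijection between the
lattices and the data equipped with a holomorphic coordinate at $p$ and a holomorphic
trivialization of $\A$ near $p$. One has
\begin{equation}
H^0(X,\A)=W\cap\G_+,\qquad H^1(X,\A)=\hG/(W+\G_+).
\label{3.4}\end{equation}}

For a datum, (\ref{3.4}) is the \v{C}ech computation of the cohomology, so $W$ is a lattice.
Conversely, let $W$ be a lattice and put $\cO_W=\{t\in\bF\mid tW\subset W\}$.

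For large $j$, every $x^{-j}\xi$ with $0\neq\xi\in\G$ is the leading term of an element of $W$. Since
$\G=[\G,\G]$, the span of the products of $l$ operators $\ad\xi$ increases with $l$. By Burnside's theorem
it equals $\mathrm{End}\,\G$ for large $l$. Hence every $x^{-j}A$, with $j$ large and $0\neq A\in\mathrm{End}\,\G$,
is the leading term of an element of the associative algebra generated by $\ad W$. Now there is
a multilinear noncommutative polynomial that takes only scalar values on matrices of size $\dim\G$
and does not vanish identically on them \cite{For,Raz}. Substituting the above elements into it,
we find elements of $\cO_W$ with every sufficiently large pole order.

If a nonzero $t\in\cO_W$ vanished at $0$, then the $t^jw$, for $0\neq w\in W$ and large $j$, would span an
infinite dimensional subspace of $W\cap\G_+$. So the only holomorphic elements of $\cO_W$ are the
constants. Fix $t\in\cO_W$ with a pole of order $N>0$. Comparing leading terms, we see that $\cO_W$ and
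$W$ are free $\bC[t]$-modules of ranks $N$ and $N\dim\G$. The order at $x=0$ is a valuation on the
fraction field of $\cO_W$, with ramification index $N$ over $t=\infty$. It is therefore the only valuation
over $t=\infty$, and it completes $\mathrm{Spec}\,\cO_W$ to a projective curve $X$ by one smooth point $p$.
All our series converge, so $x$ is a holomorphic coordinate at $p$.

Define $\A$ by the module $W$ on $X\setminus p$ and by the stalk $\bC(X)W\cap\G_+$ at $p$. The space $\bC(X)W$
has dimension $\dim\G$ over $\bC(X)$, and it contains elements with every constant leading term.
So the stalk generates $\G_+$, which gives the trivialization. The two constructions are inverse
to each other, and the proposition is proved.

\medskip
An equivalence of solutions changes only the coordinate and the trivialization. Hence the
datum depends only on the equivalence class. Formula (\ref{3.1}) and the inequality $h^1\leq m$ follow
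from (\ref{3.3}) and (\ref{3.4}).

\section{Construction and uniqueness of the solutions}

From any solution we obtain a {\em trivial extension} by adding variables on which nothing
depends, and adjoining the derivatives in these variables to the $K_s$. This does not change
$W$. Theorem 1 therefore follows from the two propositions of this section.

\stat{Proposition 3}{Every datum belongs to a solution with $m=h^1$ that is rational on
$\bC^m\times X'\times X'$.}

Choose a rational coordinate $x$ at $p$ and an algebraic trivialization, defined on a cover $X'$.
Since $\G$ is spanned by nilpotent elements, $\hG/(W+\G_+)$ has a basis $x^{-j_a}e_a$, $a=1,\ldots,m$,
with nilpotent $e_a$. On $M=\bC^m$, with $o=0$, put
\begin{equation}
g(\lambda;x)=\exp(\lambda_1x^{-j_1}\ad e_1)\cdots\exp(\lambda_mx^{-j_m}\ad e_m),\qquad
\cS=g\cdot(TM\oplus W).
\label{4.1}\end{equation}
Both $g$ and $g^{-1}$ are polynomials in $\lambda$ and $1/x$. The module $\cS$ is closed under the bracket,
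it projects onto $TM$, and $\cS_o\cap\hG=W$. By the Lemma, it remains to show that $\cS$ is spanned by
some $R(\varphi)$ and $K_s$ of the required form.

Take $t\in\cO_W$ as in Section 3 and a basis $w_i$ of $W$ over $\bC[t]$. It is also a basis of $\hG$ over
the field of meromorphic germs in $1/t$. Let $w^i$ be the dual basis for the form
$\mathrm{Tr}\,\la\ ,\ \ra$, where $\mathrm{Tr}$ is the sum over the fibres of $t$. Let $\Pi:\hG\to W$ be the
projection that keeps the polynomial parts of the coefficients of the $w_i$. By Cauchy's formula,
its integral kernel is
\begin{equation}
r^0(x,y)=\frac{t'(y)}{t(x)-t(y)}\sum_i w_i(x)\otimes w^i(y).
\label{4.2}\end{equation}
When $t(x)=t(y)$, the sum equals $\Omega$ for $x=y$ and vanishes otherwise. So near the origin
$r^0-\Omega/(x-y)$ has poles only on the axes $x=0$ and $y=0$.

Put $\N=\ker\Pi$. For large $j$ we have $x^j\G_+\subset\N\subset x^{-j}\G_+$, and also
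$\Ad_g(x^j\G_+)\subset\G_+$ for all $\lambda$. Consider the maps
\begin{equation}
A_\lambda:T_\lambda M\oplus\G_+\to\N,\qquad
A_\lambda(v,b)=(1-\Pi)\bigl(g^{-1}v(g)+\Ad_g^{-1}b\bigr).
\label{4.3}\end{equation}
The kernel of $A_\lambda$ consists of the elements of $\cS_\lambda$ without principal part. Moreover, $A_\lambda$
maps $\Ad_g(x^j\G_+)$ bijectively onto $x^j\G_+$. It therefore has the same kernel and cokernel as the
induced map
\begin{equation}
T_\lambda M\oplus\G_+/\Ad_g(x^j\G_+)\longrightarrow\N/x^j\G_+ .
\label{4.4}\end{equation}
Since $\det\Ad_g=1$, this is a morphism of algebraic vector bundles of finite rank. It is onto at
$\lambda=0$, by the choice of the $e_a$, and hence near $0$. Its kernel is then a vector bundle, and a
frame of the kernel provides the $K_s$. It also has a right inverse $\sigma$ that is rational in $\lambda$
and regular at $0$. We represent the $\G_+$-components of $\sigma$ by polynomials in $x$.

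For $\varphi\in\hG$, define
\begin{equation}
(v,b)=-\sigma\bigl((1-\Pi)\Ad_g^{-1}\varphi\bigr),\qquad
\psi=\Ad_g^{-1}(\varphi+b)+g^{-1}v(g),\qquad
\tilde R(\varphi)=g\cdot(v+\Pi\psi).
\label{4.5}\end{equation}
Then $(1-\Pi)\psi\in x^j\G_+$, so $\tilde R(\varphi)$ is an element of $\cS$ with principal part $\varphi_-$. Put
$R(\varphi)=\tilde R(\varphi_-)$. These elements and the $K_s$ span $\cS$.

The map $\tilde R$ vanishes on the germs with a zero of high order, so $R-\tilde R$ has finite rank. It follows
from (\ref{4.5}) that the integral kernel of $R$ is
\begin{equation}
(\Ad_{g(x)}\otimes\Ad_{g(y)})\,r^0(x,y)+\hbox{a finite sum of products}.
\label{4.6}\end{equation}
The factors of the products are rational in $\lambda$. Their dependence on $x$ comes from $g$ and $W$.
Their dependence on $y$ comes from $g$, from monomials, and from finitely many Laurent coefficients
of $r^0$ in $x$. So (\ref{4.6}) is rational on $\bC^m\times X'\times X'$, and near the origin it differs from
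$\Omega/(x-y)$ by a function with poles only on the axes. There is no pole at $y=0$ because
$R(\G_+)=0$, and none at $x=0$ because $r\varphi-\varphi_-$ is holomorphic. Thus $R$ has the form
(\ref{2.2}), and Proposition 3 is proved.

\stat{Proposition 4}{Every dynamical $r$-matrix is equivalent to a trivial extension of the
solution that Proposition 3 assigns to its datum.}

Denote the base and the loop (\ref{4.1}) of that model solution by $M_0$ and $g_0$. After a change of $x$
and a $\lambda$-independent gauge transformation, the given solution has the same lattice $W$ as the
model. Centre the coordinates of $M$ at $o$.

Fix a radius $\epsilon$ smaller than the radii of convergence of both solutions. Let $\B=\B_+\oplus\B_-$ be
the Banach Lie algebra of the series $\sum a_jx^j$ with $\sum|a_j|\epsilon^j<\infty$, split into its regular and
principal parts. The map $R$ extends to a bounded map on $\B_-$, holomorphic in $\lambda$. Hence the closures
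$\bar\cS_\lambda$ form a split holomorphic subbundle of $TM\oplus\B$. By (\ref{2.9}) and continuity, its
sections are closed under the bracket. We recover $\cS_\lambda$ as the set of elements of $\bar\cS_\lambda$ with
finite principal part. The intersection $\bar\cS_o\cap\B$ is the closure $\bar W$ of $W$, and (\ref{3.3})
remains exact for $\bar W$, $\B_+$ and $\B$.

We claim that
\begin{equation}
\bar\cS=g\cdot(TM\oplus\bar W)
\label{4.7}\end{equation}
for a holomorphic map $g$ from $M$ to the loop group of $\B$, with $g(o)=1$. To see this we use the
Euler vector field $\E=\lambda_a\partial_a$, following the method of \cite{BLM}. With the $D_a$ of Section 3,
write $\lambda_aD_a=\E+\xi$. Since $\xi(o)=0$, the equation $\E(g)=-\xi g$ has a holomorphic solution with
$g(o)=1$, obtained by integrating along rays. The subbundle $\cS'=g^{-1}\cdot\bar\cS$ contains $\E$ and is
closed under the bracket. By uniqueness for linear differential equations, it is invariant under
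the flow of $\E$:
\[
v+a\in\cS'_\lambda\quad\Longleftrightarrow\quad\tau v+a\in\cS'_{\tau\lambda},\qquad 0<\tau\leq1 .
\]
For a section $v+a$ of $\cS'$ this gives $v(\tau\lambda)+\tau a(\tau\lambda)\in\cS'_\lambda$. Letting $\tau\to0$ and using
transitivity, we get $T_\lambda M\subset\cS'_\lambda$. So $\cS'_\lambda=T_\lambda M\oplus W'_\lambda$, where $W'_\lambda=W'_{\tau\lambda}$. By
continuity $W'_\lambda=W'_o=\bar W$, which proves (\ref{4.7}).

Let $W_1$ be a closed complement of $\bar W\cap\B_+$ in $\bar W$. The map
\[
\B_+\times M_0\times W_1\ni(b,\mu,w)\longmapsto e^{\ad b}\,g_0(\mu)\,e^{\ad w}
\]
has an invertible differential at the origin. By the inverse function theorem,
\begin{equation}
g(\lambda)=e^{\ad b(\lambda)}\,g_0(\Phi(\lambda))\,e^{\ad w(\lambda)}
\label{4.8}\end{equation}
with holomorphic $b$, $\Phi$ and $w$ vanishing at $o$. Up to sign, the differential of $\Phi:M\to M_0$ at $o$ is the
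last map in (\ref{3.3}), so $\Phi$ is a submersion. The last factor in (\ref{4.8}) preserves $TM\oplus\bar W$,
because $\bar W$ is a closed subalgebra. The first factor is a gauge transformation. In coordinates in
which $\Phi$ is a projection, $(g_0\circ\Phi)\cdot(TM\oplus\bar W)$ is the closure of a trivial extension of the
model. This proves Proposition 4, and with it Theorem 1.

\medskip
In (\ref{4.1}) the lattice at a nearby point $\lambda$ is $\Ad_gW$, which has the same ring $\cO_W$. Thus the
dynamical variables of any solution deform the sheaf $\A$, but never the curve.

\section{Dirac reduction and the genus of the curve}

Let $M'\subset M$ be a submanifold through $o$ such that $T_oM'$ and the $v_s(o)$ span $T_oM$. Choose some
of the $K_s$, denoted $K_\beta$, whose vector parts form a basis of the normal space. Along $M'$ there are
unique $d^\beta(\lambda;y)\in\G$ such that
\begin{equation}
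R^*=R+K_\beta\otimes d^\beta
\label{5.1}\end{equation}
is tangent to $M'$. Correct the remaining $K_s$ in the same way. The resulting operators span the
restriction of the part of $\cS$ tangent to $M'$, and this is closed under the bracket. By the Lemma we obtain
a solution on $M'$, which we call a {\em Dirac reduction}.

The name is justified by the following special case of (\ref{2.8}). Let $\L={\cal K}+{\cal M}$ be a reductive
decomposition, let $M_\alpha$ be a basis of ${\cal M}$, and take $M'={\cal K}^*$. Then (\ref{5.1}) becomes
$r^*=r+{\cal D}^{\alpha\beta}M_\alpha\otimes M_\beta$, where ${\cal D}$ is the inverse of the matrix
$-\lambda([M_\alpha,M_\beta])$. This is the reduction formula of \cite{FGP}.

A reduction does not change $W$. By (\ref{3.3}), the smallest possible $M'$ has dimension $h^1$. So
Theorem 1 has the following consequence.

\stat{Corollary}{Two dynamical $r$-matrices have equivalent Dirac reductions if and only if their
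data are isomorphic. The least number of dynamical variables in a reduction is $h^1$. In particular,
they can all be removed if and only if $H^1(X,\A)=0$.}

Let $\nu:\tX\to X$ be the normalization and $\gamma$ its genus.

\stat{Theorem 2}{Every dynamical $r$-matrix satisfies
\begin{equation}
(\gamma-1)\dim\G\leq m-n .
\label{5.2}\end{equation}
Equality holds if and only if $X$ is smooth and $\A$ is the adjoint bundle of a principal
$\mathrm{Aut}\,\G$-bundle.}

Let $\tA$ be the $\cO_\tX$-module generated by $\A$ inside its generic fibre. It is a locally free sheaf of
Lie algebras, and $\nu_*\tA/\A$ has finite length. The Killing form of $\tA$ is regular, so $\tA$ is
contained in its dual $\tA^\vee$, and $\deg\tA\leq0$. By (\ref{3.1}) and the Riemann-Roch theorem,
\[
n-m=\chi(\A)\leq\chi(\tA)=\deg\tA+(1-\gamma)\dim\G\leq(1-\gamma)\dim\G .
\]
The first inequality is an equality exactly when $\A=\nu_*\tA$. By our normalization, $X$ is then smooth.
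The second is an equality exactly when all fibres of $\tA$ have a nondegenerate Killing form. They are then
semisimple, and by rigidity $\tA$ is locally trivial with fibre $\G$. This proves the theorem.

\medskip
For $n=0$ the extremal solutions are thus those of the type constructed by Felder, and all
solutions with $m<\dim\G$ live in genus $0$ or $1$. Many solutions are not extremal. For instance, take
an adjoint bundle on a smooth curve, and a subalgebra of codimension $l$ in its algebra of jets at
finitely many points other than $p$. The sections whose jets lie in the subalgebra give a datum with
$m-n=(\gamma-1)\dim\G+l$.

The datum also has a direct mechanical meaning. For $n=0$, equation (\ref{2.6}) says that
$L=p_a\omega_a$ realizes (\ref{2.7}) on $T^*M$, with momenta $p_a$. By (\ref{3.2}), $L(y)dy$ annihilates the
lattice under the residue pairing. By Serre duality it extends to a global homomorphism from $\A$
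to the dualizing sheaf of $X$. So this Lax matrix is always the Higgs field of a system of Hitchin type.

We finally return to the antisymmetric equation.

\stat{Theorem 3}{Let $\L\subset\G$ be any subalgebra. Let $r$ be a solution of (\ref{1.1}), (\ref{1.2}) with
the pole (\ref{2.2}), defined near any point of $\L^*$. Then $dx$ extends to a rational differential $\eta$ on
$\tX$ that has no zeros, and exactly one of the following cases occurs.
\begin{enumerate}
\item[(i)] Elliptic: $X$ is a smooth elliptic curve with flat coordinate $x$, and $\A$ is the adjoint
bundle of a principal $\mathrm{Aut}\,\G$-bundle.
\item[(ii)] Trigonometric: $\tX=\bP^1$ with coordinate $e^{cx}$ for some $c\neq0$, and $X$ is $\bP^1$ or a nodal cubic.
\item[(iii)] Rational: $\tX=\bP^1$ with coordinate $x$, and $X$ is $\bP^1$ or a cuspidal cubic.
\end{enumerate}
In the last two cases, $\A$ is the preimage in $\tA$ of a Lagrangian subalgebra of a finite dimensional
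self-dual quotient of $\tA$, supported at the poles of $\eta$.}

We first show that $W=W^\perp$ for the form $(a,b)=\Res_{x=0}\la a,b\ra dx$. By (\ref{2.8}), the elements of $W$
are the sums $r\varphi+h$, with $\varphi=\varphi_-$ and $h\in\L$, such that
\[
(\varphi,h')=o([h,h'])\qquad\hbox{for all }h'\in\L .
\]
The antisymmetry of $r$ gives $(r\varphi,r\psi)=0$. For two elements of $W$ we therefore get
\[
(r\varphi+h,\,r\psi+h')=(\varphi,h')+(\psi,h)=o([h,h'])+o([h',h])=0 .
\]
So $W\subset W^\perp$. Since $m=n$, we have $h^0=h^1$. The space $W^\perp\cap\G_+=(W+\G_+)^\perp$ has dimension $h^1$, so
it equals $W\cap\G_+$. The space $W^\perp+\G_+$ annihilates $W\cap\G_+$, so it has codimension at least $h^0$ and
equals $W+\G_+$. These two equalities give $W^\perp=W$.

The span of $\la W,W\ra$ is a nonzero $\cO_W$-submodule of $\bC(X)$. It therefore contains
$H^0(\tX\setminus p,\cO(-Z))$ for some effective divisor $Z$ on $\tX\setminus p$. The functional
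$u\mapsto\Res_{x=0}u\,dx$ on $\bF$ vanishes on this space and on the holomorphic germs. Hence it defines a
functional on $H^1(\tX,\cO(-Z))$. By Serre duality, $dx$ is the germ of a rational differential $\eta$.

Put $\J=\tA^\vee\otimes\cO(\mathrm{div}\,\eta)$. Its sections are those $b$ for which $\la a,b\ra\eta$ is regular for all
$a\in\tA$. By the residue theorem, the sections of $\J$ over $\tX\setminus p$ lie in $W^\perp=W$. Consequently
\begin{equation}
\nu_*\J\subset\A\subset\nu_*\tA\subset\nu_*\tA^\vee ,
\label{5.3}\end{equation}
which forces $\mathrm{div}\,\eta\leq0$. Thus either $\gamma=1$ and $\eta$ is holomorphic, or $\gamma=0$ and $\eta$ has two
simple poles or one double pole. For $\gamma=1$ we have equality in (\ref{5.2}), and Theorem 2 gives (i).

For $\gamma=0$, integrating $\eta$ gives the coordinates in (ii) and (iii). By (\ref{5.3}), the functions
in $\cO(\mathrm{div}\,\eta)$ preserve $\A$. So $X$ is either $\bP^1$ or the curve obtained by contracting the polar
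divisor of $\eta$ to a point. Finally, $\J$ is an ideal of $\tA$, and by (\ref{5.3}) it equals $\tA$ away from the
poles. The sum of the residues of $\la\ ,\ \ra\eta$ is a nondegenerate invariant form on $\tA/\J$. The subalgebra
$\A/\nu_*\J$ is Lagrangian because $W=W^\perp$. The proof is complete.

\medskip
For simple $\G$, the solutions of \cite[Section 5]{FGP} belong to case (i). Their base is the fixed point algebra
of an automorphism $\mu$ of finite order, and at the origin of the base their sheaf is the flat bundle
with monodromies $\mu$ and $1$. The last assertion of Theorem 3 is a dynamical counterpart of the
description of rational solutions by orders \cite{Sto}.

\section{Discussion}

For a simple Lie algebra, the CDYBE with a nondegenerate pole has only solutions of algebro-geometric
origin. The dynamical variables parametrize deformations of a sheaf of Lie algebras on a fixed curve.
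Dirac reduction passes to a smaller family that still contains all these deformations. Each increase of the
genus beyond one costs $\dim\G$ dynamical variables, and antisymmetry in the sense of (\ref{1.2}) excludes
higher genus over every base.

The classification has two limits. It does not produce a finite list, and none should be expected: the
examples after Theorem 2 involve arbitrary subalgebras of $\G$. Also, our equivalence is the natural one
for the general system (\ref{2.3}), (\ref{2.4}), and it need not preserve the special form (\ref{2.8}). We have not
determined which of the data in Theorem 3 can be written in that form for a prescribed subalgebra $\L$.

Simplicity of $\G$ is essential in Proposition 2. For an Abelian Lie algebra and $m=0$, every function
solves (\ref{2.5}). The examples of \cite{FGP} exist for all self-dual Lie algebras, and it would be
interesting to know for which of these an analogue of Theorem 1 holds.

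\end{document}
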